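\documentclass[a4paper,11pt,twoside]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\C}{\mathbf C}
\newcommand{\HH}{\mathbf H^3}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\h}{\mathfrak h}
\newcommand{\sln}{\mathfrak{sl}(n,\mathbf C)}
\newcommand{\V}{\mathcal V}
\newcommand{\Cu}{\mathcal C}

\title{Recovering a hyperbolic 3-manifold from the $\SL(n,\C)$ deformations of one cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
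\maketitle

\begin{abstract}
Near a symmetric power of the holonomy, the $\SL(n,\C)$-characters of a cusped
hyperbolic 3-manifold are parameterized by the characteristic polynomial of one
element in each cusp. We express second derivatives of the rest of the
peripheral holonomy as sums over triples of horoballs. We deduce that the
deformations of a single cusp, as $n$ varies, determine the commensurability
class of the manifold. For a hyperbolic knot without hidden symmetries, one
large value of $n$ determines the knot.
\end{abstract}

\section{Introduction}

Let $M$ be an oriented hyperbolic 3-manifold of finite volume with at least one
cusp. Write $\varsigma_n\colon\SL(2,\C)\to\SL(n,\C)$ for the irreducible
representation, $\rho_n$ for its composition with a lift of the holonomy, and
$\chi_n$ for the character of $\rho_n$. Choose a nontrivial element in each
cusp. Menal-Ferrer and Porti \cite[Theorem~1.1]{MP} proved that the
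coefficients of the characteristic polynomials of these elements are
holomorphic local coordinates for the character variety at $\chi_n$. The rest
of the peripheral holonomy is therefore a function of these coordinates. We ask
how much of $M$ this function remembers.

A \emph{marked cusp} is a cusp with a basis $(\mu,\lambda)$ of its fundamental
group. We view $\pi_1(M)$ as a subgroup $\Gamma$ of $\PSL(2,\C)$, normalized so
that
\[
\mu(z)=z+1,\qquad \lambda(z)=z+\tau,
\]
and we require $\operatorname{Im}\tau>0$. A knot complement is marked by a
meridian and a preferred longitude. Set
\[
\h_+=\varsigma_n\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
\h_-=\varsigma_n\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
F_k=(-\h_-)^k,
\]
where $\varsigma_n$ also denotes the map of Lie algebras. Deform $\rho_n$ while
keeping the unmarked cusps unipotent up to sign. Up to conjugation, these
deformations form a family $\rho_w$, with $w$ near $0$ in $\C^{n-1}$, such that
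\begin{equation}\label{eqn:XY}
\rho_w(\mu)=\pm\exp X(w),\qquad X(w)=\h_++\sum_{k=1}^{n-1}w_kF_k,\qquad
\rho_w(\lambda)=\pm\exp Y(w),
\end{equation}
and $Y(0)=\tau\h_+$ (Lemma~\ref{lemma:family}). We call the germ
$Y=Y_{M,n}$ at $0$ the \emph{longitude map}. It depends only on the germ of the
image of this family in the character variety of the cusp torus. For a knot,
that image is the geometric branch of the $\SL(n,\C)$ analogue of the
$A$-polynomial.

For $n=2$ the longitude map is equivalent to the potential of Neumann and Zagier
\cite{NZ}. It is far from determining a knot: mutant knots share the geometric
factor of their $A$-polynomials \cite{CL,Tillmann}. Our main result is that
large rank behaves in the opposite way. A knot has \emph{no hidden symmetries}
if the commensurator of its group equals the normalizer. This holds whenever
$\tau$ lies in neither $\mathbf Q(\sqrt{-1})$ nor $\mathbf Q(\sqrt{-3})$
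\cite{NR}.

\begin{theorem}\label{thm:knots}
Let $K\subset S^3$ be a hyperbolic knot without hidden symmetries. There is an
integer $N$ with the following property. Let $M'$ be any oriented hyperbolic
3-manifold of finite volume with a marked cusp. If, for one $n\geq N$, the
longitude maps of $M'$ and $S^3\setminus K$ have the same $2$-jet, then there is
an orientation preserving isometry $M'\to S^3\setminus K$ that takes the marking
of $M'$ to $(\mu,\lambda)$ or to $(\mu^{-1},\lambda^{-1})$.
\end{theorem}

In particular this $2$-jet distinguishes $K$ from every other hyperbolic knot,
including its mutants and, if $K$ is chiral, its mirror image. For general
manifolds we have the following, where only one cusp is deformed and observed.

\begin{theorem}\label{thm:comm}
Let $M$ and $M'$ be oriented hyperbolic 3-manifolds of finite volume, each with
a marked cusp. If $Y_{M,n}$ and $Y_{M',n}$ have the same $2$-jet for infinitely
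many $n$, then $M$ and $M'$ are commensurable.
\end{theorem}

\begin{corollary}\label{coro:finite}
For any hyperbolic knot $K$, only finitely many hyperbolic knots have longitude
maps with the same $2$-jet as that of $K$ for infinitely many $n$.
\end{corollary}

Both theorems come from a formula. Let $\Cu=\Gamma\cdot\infty$. For
$\xi=\gamma\infty\in\Cu$, let $v_\xi\in\C^2$ be the first column of $\gamma$,
which is well defined up to sign. For three distinct points
$\xi_1,\xi_2,\xi_3\in\Cu$ put $c_{ij}=\det(v_{\xi_i},v_{\xi_j})$. Thus
$\log|c_{ij}|^2$ is the distance between the horoballs at $\xi_i$ and $\xi_j$ on
whose boundary the marked meridian has length one. For a triple
$a=(a_1,a_2,a_3)$ of even integers, define
\begin{equation}\label{eqn:S}
S_\Gamma(a)=\sum c_{23}^{-a_1}\,c_{31}^{-a_2}\,c_{12}^{-a_3},
\end{equation}
where the sum runs over the $\Gamma$-orbits of ordered triples of distinct
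points of $\Cu$.

\begin{theorem}\label{thm:formula}
Let $a_1,a_2,a_3\geq4$ be even, and put $k_i=(a_j+a_m)/2-1$ for
$\{i,j,m\}=\{1,2,3\}$. The series \eqref{eqn:S} converges absolutely, and for
$n>\max k_i$,
\[
\tr\Big(F_{k_3}\,\frac{\partial^2Y_{M,n}}{\partial w_{k_1}\partial w_{k_2}}(0)\Big)
=C(a,n)\,S_\Gamma(a).
\]
The constant $C(a,n)$ does not depend on $M$. For each $a$, it is nonzero for
all but finitely many $n$.
\end{theorem}

\begin{rem}
Two one-cusped covers of a one-cusped manifold with the same marked peripheral
subgroup have the same longitude maps, because both inherit the deformations of
the base. To pass from commensurability to isometry we use that a knot group is
generated by meridians. Our results have three limits. For knots with hidden
symmetries we only obtain Corollary~\ref{coro:finite}. The integer $N$ is not
effective. Finally, we compare the geometric branches, and not the algebraic
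varieties that contain them.
\end{rem}

Restriction to the boundary in higher rank has been studied in
\cite{BFGKR,FGKRT,Guilloux}, and the variation of volume in \cite{PP}. Those
papers concern a fixed manifold, while our question is the inverse problem.
Meyerhoff \cite{Meyerhoff} recovers a closed manifold from orthogeodesics
together with their positions, and the triples in \eqref{eqn:S} play a similar
role. Our proof uses the explicit forms and the $L^2$ vanishing theorem of
\cite{MP,MP2}. We sum these forms into Eisenstein series, as in Harder's work
\cite{Harder}. Their triple products reduce to a positive integral that is
familiar from three-point functions in physics \cite{FMMR}. The last step relies
on an equidistribution theorem of Benoist and Quint \cite{BQ1,BQ3}.

Section~\ref{sec:algebra} contains the facts on $\sln$ that we need and the
construction of the longitude map. In Section~\ref{sec:eisenstein} we integrate
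products of three Eisenstein forms, and in Section~\ref{sec:derivative} we prove
Theorem~\ref{thm:formula}. In Section~\ref{sec:triples} we recover the group
from the sums \eqref{eqn:S}.

\section{A trilinear form and a slice}\label{sec:algebra}

For $u,v\in\C^2$ write $\langle u,v\rangle=\det(u,v)$. Define
$N_v\in\mathfrak{sl}(2,\C)$ by $N_v(u)=\langle v,u\rangle v$, and put
\[
P_k(v)=\varsigma_n(N_v)^k,\qquad k=1,\ldots,n-1.
\]
The map $P_k$ is $\SL(2,\C)$-equivariant and homogeneous of degree $2k$, with
$P_k(1,0)=\h_+^k$ and $P_k(0,1)=F_k$. Its values span an irreducible submodule
$V_k$ of dimension $2k+1$, and
\[
\sln=V_1\oplus\cdots\oplus V_{n-1}.
\]
This sum is orthogonal for the trace form, and $\tr(\h_+^kF_k)\neq0$. The
matrices $\h_+^k$ span the centralizer of $\h_+$, and the $F_k$ span that of
$\h_-$.

\begin{notation}
Until the end of Section~\ref{sec:derivative}, the $a_i$ and $k_i$ are as in
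Theorem~\ref{thm:formula}. Thus $k_i\geq3$, the sum $k_1+k_2+k_3$ is odd, and
$a_i=k_j+k_m-k_i+1$.
\end{notation}

\begin{lemma}\label{lemma:trilinear}
For $u_1,u_2,u_3\in\C^2$,
\[
\tr\big(P_{k_1}(u_1)[P_{k_2}(u_2),P_{k_3}(u_3)]\big)
=B\,\langle u_2,u_3\rangle^{a_1-1}\langle u_3,u_1\rangle^{a_2-1}
\langle u_1,u_2\rangle^{a_3-1},
\]
where $B=B(a,n)$ is a nonzero polynomial in $n$.
\end{lemma}

\begin{proof}
The left side is an $\SL(2,\C)$-invariant polynomial, hence a polynomial in the
three brackets. Its degrees in $u_1,u_2,u_3$ determine the monomial.

To study $B$, introduce variables $s_1,s_2,s_3$ and set
\[
q=-\sum_{i<j}s_is_j\langle u_i,u_j\rangle^2,\qquad
p=s_1s_2s_3\langle u_1,u_2\rangle\langle u_2,u_3\rangle\langle u_3,u_1\rangle .
\]
The product $(1+s_1N_{u_1})(1+s_2N_{u_2})(1+s_3N_{u_3})$ has trace $2+q+p$.
Exchanging its last two factors gives trace $2+q-p$. We also have
$\varsigma_n(1+sN_u)=\exp(s\,\varsigma_n(N_u))$ and the Chebyshev expansion
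\[
\tr\varsigma_n(g)=\sum_{m\geq0}\binom{n+m}{2m+1}(\tr g-2)^m .
\]
Hence the trace in the statement, divided by $k_1!\,k_2!\,k_3!$, is the
coefficient of $s_1^{k_1}s_2^{k_2}s_3^{k_3}$ in
\[
\sum_{m\geq0}\binom{n+m}{2m+1}\big((q+p)^m-(q-p)^m\big).
\]
Only the terms $p^rq^{m-r}$ with $r$ odd and $2m+r=k_1+k_2+k_3$ contribute. The
largest $m$ occurs for $r=1$. Exactly one monomial of $q^{m-1}$ contributes in
that case, the one in which $s_js_m$ has exponent $(a_i-2)/2$ for each $i$.
Therefore $B$ is a polynomial in $n$ of degree exactly $k_1+k_2+k_3$.
\end{proof}

The matrices $X(w)$ in \eqref{eqn:XY} form Kostant's slice \cite{Kostant}. They
are regular, and the coefficients of their characteristic polynomial are
coordinates on the slice. Moreover $(g,w)\mapsto gX(w)g^{-1}$ is a submersion
from $\SL(n,\C)\times\C^{n-1}$ to $\sln$ at $(1,0)$.

\begin{lemma}\label{lemma:family}
The characters near $\chi_n$ that are unipotent up to sign on the unmarked cusps
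are parameterized by a holomorphic family $\rho_w$ that equals $\rho_n$ at $w=0$
and satisfies \eqref{eqn:XY}. The germ $Y$ is determined by the restrictions of
these characters to the marked cusp.
\end{lemma}

\begin{proof}
Near the nilpotent point, the characteristic polynomial of $\exp X$ is a locally
biholomorphic function of that of $X$. By \cite[Theorem~1.1]{MP}, we may
therefore use $w$ as a coordinate at the marked cusp, and fix the characteristic
polynomial of one generator at every other cusp. Such a generator stays regular
unipotent up to sign, so its whole cusp group stays unipotent up to sign.

Since $\rho_n$ is irreducible, these characters lift to a holomorphic family of
representations \cite{LM}. The submersion property lets us conjugate the family
so that $\log(\pm\rho_w(\mu))=X(w)$. The matrix $Y(w)=\log(\pm\rho_w(\lambda))$
commutes with $X(w)$. For generic $w$ the eigenvalues of $X(w)$ are distinct,
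and $Y(w)$ is then determined by the joint eigenvalues of $\rho_w(\mu)$ and
$\rho_w(\lambda)$.
\end{proof}

\section{Eisenstein forms}\label{sec:eisenstein}

We use the upper half space model $\HH=\{(z,t)\}$. A point $q=g\cdot(0,1)$, with
$g\in\SL(2,\C)$, defines the Hermitian norm $|v|_q=|g^{-1}v|$ on $\C^2$. In the
same way, a fixed $\operatorname{SU}(2)$-invariant Hermitian norm on $\sln$
defines a norm at every point. For $A\in\sln$ write
\[
\tilde A=\Ad_{\exp(z\h_+)}A .
\]
This section is equivariant under all translations of $z$. If $A$ has weight
$2m$, then $|\tilde A|$ is a constant times $t^{-m}$. In particular
\begin{equation}\label{eqn:norms}
|\tilde F_k\,dz|=O(t^{k+1}),\qquad |\h_+^k\,dz|=O(t^{1-k}).
\end{equation}

Forms on $M$ with values in the flat bundle of $\Ad\circ\rho_n$ will be viewed
as $\Gamma$-equivariant $\sln$-valued forms on $\HH$. For 1-forms put
$[\beta,\beta']=\beta\wedge\beta'+\beta'\wedge\beta$ and
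\[
T(\beta_1,\beta_2,\beta_3)=\tr\big(\beta_1\wedge[\beta_2,\beta_3]\big).
\]
For $\beta_i=A_i\theta_i$ with $\theta_i$ scalar, this equals
$\tr(A_1[A_2,A_3])\,\theta_1\wedge\theta_2\wedge\theta_3$. So $T$ is symmetric.

Let $v\in\C^2$ be nonzero. For $q\in\HH$, let $\hat v=\hat v(q)$ be the vector
that is $q$-orthogonal to $v$ and satisfies $\langle v,\hat v\rangle=1$. Define
\[
\theta_v=\langle d\hat v,\hat v\rangle,\qquad \omega^k_v=P_k(\hat v)\,\theta_v .
\]
This construction is $\SL(2,\C)$-equivariant, and
$\omega^k_{sv}=s^{-2k-2}\omega^k_v$ for $s\in\C^*$. For $v=(1,0)$ we have
$|v|_q^2=1/t$ and $\hat v=(z,1)$, so that $\omega_v^k=\tilde F_k\,dz$. Up to
sign this is the form $\omega_k$ of \cite[Lemma~3.3]{MP}. It follows that every
$\omega_v^k$ is closed and that its norm is a constant times $|v|_q^{-2k-2}$.

The next lemma shows that a triple product of these forms has constant phase.

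\begin{lemma}\label{lemma:pointwise}
There is a constant $\kappa\neq0$ such that, for nonzero $v_1,v_2,v_3\in\C^2$
and $c_{ij}=\langle v_i,v_j\rangle$,
\[
T(\omega^{k_1}_{v_1},\omega^{k_2}_{v_2},\omega^{k_3}_{v_3})
=\kappa\,B\;\overline{c_{23}^{a_1}c_{31}^{a_2}c_{12}^{a_3}}\;
\prod_{i=1}^3|v_i|_q^{-4k_i-4}\;d\vol .
\]
\end{lemma}

\begin{proof}
By equivariance we may work at $q=(0,1)$. There, for $v=(v',v'')$, we have
$\hat v=(-\bar v'',\bar v')/|v|^2$. Hence
\begin{equation}\label{eqn:hat}
\langle\hat v_i,\hat v_j\rangle=\overline{c_{ij}}\;|v_i|^{-2}|v_j|^{-2}.
\end{equation}

Regard the covector $\theta_v$ at $q$ as a function $\theta(u)$ of $u=\hat v$.
It is nonzero and $\operatorname{SU}(2)$-equivariant, and
$\theta(su)=s^2\theta(u)$. Identify $T_q^*\HH\otimes\C$ equivariantly with
$\operatorname{Sym}^2\C^2$. The circle that preserves the line $\C u$ acts on
$\theta(u)$ and on $u^2$ with the same weight, so these vectors are
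proportional. The factor is independent of $u$, because $\operatorname{SU}(2)$
is transitive on the unit sphere. Vandermonde's formula now gives
\[
\theta_{v_1}\wedge\theta_{v_2}\wedge\theta_{v_3}
=\kappa\,\langle\hat v_2,\hat v_3\rangle\langle\hat v_3,\hat v_1\rangle
\langle\hat v_1,\hat v_2\rangle\,d\vol,\qquad\kappa\neq0 .
\]
Multiply this by the formula of Lemma~\ref{lemma:trilinear}, and use
\eqref{eqn:hat} together with $a_j+a_m=2k_i+2$.
\end{proof}

\begin{notation}
When working in a cusp of $M$, we conjugate so that it lies at $\infty$ and its
group is generated by $z\mapsto z+1$ and $z\mapsto z+\tau'$, with
$\operatorname{Im}\tau'>0$. We write $z=x+\tau'y$ with $x,y$ real. We set
$\epsilon=1$ in the marked cusp, where $\tau'=\tau$, and $\epsilon=0$ in the
others.
\end{notation}

For $s>2$ the Eisenstein series $\sum_{\xi\in\Cu}|v_\xi|_q^{-2s}$ converges
locally uniformly, and in each cusp it equals
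\begin{equation}\label{eqn:scalar}
\epsilon\,t^s+O(t^{2-s})\qquad\text{as }t\to\infty ,
\end{equation}
where the first term comes from $\xi=\infty$ \cite[Chapter~3]{EGM}. By
homogeneity, every covariant derivative of $\omega_v^k$ is also bounded by a
constant times $|v|_q^{-2k-2}$. So for $k\geq2$,
\[
E_k=\sum_{\xi\in\Cu}\omega^k_{v_\xi}
\]
is a smooth closed form on $M$ with values in $V_k$. In each cusp,
\begin{equation}\label{eqn:E}
E_k=\epsilon\,\tilde F_k\,dz+O(t^{1-k}).
\end{equation}

\begin{proposition}\label{prop:unfold}
The series $S_\Gamma(a)$ converges absolutely. There is a constant $J(a)>0$,
independent of $M$ and $n$, such that
\[
\int_MT(E_{k_1},E_{k_2},E_{k_3})=\kappa\,B(a,n)\,J(a)\,S_\Gamma(a).
\]
\end{proposition}

\begin{proof}
Expand the product as a sum over $(\xi_1,\xi_2,\xi_3)\in\Cu^3$. If two of the
points coincide, the term vanishes, since $\theta_v\wedge\theta_v=0$. The other
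terms are dominated by a multiple of
\[
R(q)=\sum_{\xi_1,\xi_2,\xi_3\text{ distinct}}\ \prod_{i=1}^3|v_{\xi_i}|_q^{-2k_i-2}.
\]
In a cusp, at most one of the $\xi_i$ equals $\infty$. By \eqref{eqn:scalar},
the terms with $\xi_i=\infty$ contribute
$O(t^{k_i+1}t^{1-k_j}t^{1-k_m})=O(t^{4-a_i})$, and the remaining terms tend to
zero. So $R$ is bounded, hence integrable on $M$. As $\Gamma$ acts freely on
distinct triples, the integral over $M$ unfolds to a sum of integrals over
$\HH$, one for each orbit of triples.

For pairwise independent vectors $v_1,v_2,v_3$, consider
\[
J=|c_{23}|^{2a_1}|c_{31}|^{2a_2}|c_{12}|^{2a_3}
\int_{\HH}\prod_{i=1}^3|v_i|_q^{-4k_i-4}\,d\vol .
\]
It is unchanged by $\SL(2,\C)$ and by rescaling any $v_i$, so it is a constant
$J(a)\in(0,\infty]$. Since $|c_{ij}|\leq|v_i|_q|v_j|_q$, we obtain
\[
J(a)\sum|c_{23}|^{-a_1}|c_{31}|^{-a_2}|c_{12}|^{-a_3}\leq\int_MR\,d\vol<\infty .
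\]
Thus $J(a)$ is finite and $S_\Gamma(a)$ converges absolutely. By
Lemma~\ref{lemma:pointwise}, each orbit contributes
$\kappa BJ\,c_{23}^{-a_1}c_{31}^{-a_2}c_{12}^{-a_3}$ to the integral.
\end{proof}

\section{Second derivatives of the longitude map}\label{sec:derivative}

We first realize the family $\rho_w$ by flat connections that have a normal form
in the cusps.

\begin{lemma}\label{lemma:connection}
There is a smooth family of 1-forms $A(w)$ on $M$, with $A(0)=0$ and
$dA+A\wedge A=0$, such that far out in each cusp
\begin{equation}\label{eqn:normal}
A(w)=\epsilon\sum_kw_k\tilde F_k\,dz+\tilde Z(w)\,dy .
\end{equation}
In the marked cusp $Z=Y-\tau X$. In every cusp $Z(0)=0$, and the first
derivatives of $Z$ at $0$ are linear combinations of the $\h_+^j$.
\end{lemma}

\begin{proof}
In an unmarked cusp there is a holomorphic family $h_w\in\SL(n,\C)$, with
$h_0=1$, that conjugates the images of the two generators to $\pm\exp X$ and
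$\pm\exp Y$ with $X=\h_+$. This follows from the properties of the slice. In the
marked cusp take $h_w=1$ and $X,Y$ as in \eqref{eqn:XY}. On the horoball at
$\infty$ define
\[
g_w=h_w^{-1}\exp(xX+yY)\exp(-z\h_+).
\]
This map satisfies
\begin{equation}\label{eqn:equiv}
g_w(\gamma q)=\rho_w(\gamma)\,g_w(q)\,\rho_n(\gamma)^{-1}
\end{equation}
for $\gamma$ in the cusp group. We extend it to the other horoballs over the
same cusp by \eqref{eqn:equiv}.

Over a small ball of $M$, a solution of \eqref{eqn:equiv} is obtained by taking
the identity matrix on one lift. Condition \eqref{eqn:equiv} is linear, so a
partition of unity gives a global solution that is unchanged far out in the
cusps and has $g_0=1$. For small $w$ it is invertible. Its determinant is a
function on $M$ close to $1$, and we divide by the $n$-th root of this function.

Put $A=g_w^{-1}dg_w$. This form is equivariant and flat. In a cusp it equals
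\[
\Ad_{\exp(z\h_+)}\big((X-\h_+)\,dx+(Y-\tau'\h_+)\,dy\big),
\]
which is \eqref{eqn:normal} with $Z=Y-\tau'X$. Finally, differentiating
$[X,Z]=0$ at $w=0$ shows that the first derivatives of $Z$ commute with $\h_+$.
\end{proof}

Let $\alpha_k=\partial A/\partial w_k(0)$, where we may take the derivative
along real values of $w_k$. This is a closed form. Let $M_t$ be the manifold
obtained by truncating all cusps at a large height $t$.

\begin{lemma}\label{lemma:stokes}
We have
\[
\tr\Big(F_{k_3}\,\frac{\partial^2Y}{\partial w_{k_1}\partial w_{k_2}}(0)\Big)
=\int_{M_t}T(\alpha_{k_1},\alpha_{k_2},\alpha_{k_3}).
\]
\end{lemma}

\begin{proof}
Let $\eta=\partial^2A/\partial w_{k_1}\partial w_{k_2}(0)$. Flatness gives
$d\eta=-[\alpha_{k_1},\alpha_{k_2}]$, so the integrand is
$d\tr(\alpha_{k_3}\wedge\eta)$. By \eqref{eqn:normal}, $\eta$ is a multiple of
$dy$ in each cusp. In an unmarked cusp so is $\alpha_{k_3}$, and the boundary
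term vanishes. In the marked cusp $X$ is affine in $w$, so $Z$ and $Y$ have the
same second derivatives. There $\tr(\alpha_{k_3}\wedge\eta)$ is the left side of
the formula times $dx\wedge dy$.
\end{proof}

To replace $\alpha_k$ by $E_k$ we need to estimate a primitive of their
difference.

\begin{lemma}\label{lemma:primitive}
Let $\varphi$ be a smooth section over a cusp, with values in $V_k$. If
$|d\varphi|=O(t^{1-k})$, then $|\varphi|=O(t^{1-k})$.
\end{lemma}

\begin{proof}
Take a basis $U_{-k},\ldots,U_k$ of $V_k$ in which $U_m$ has weight $2m$ and
$U_{m+1}=[\h_+,U_m]$. Write $\varphi=\sum\varphi_m\tilde U_m$, with periodic
functions $\varphi_m$, and put $\varphi_{-k-1}=0$. Then
$d\varphi=\sum(d\varphi_m+\varphi_{m-1}dz)\tilde U_m$. In terms of the Euclidean
metric of the half space, the hypothesis reads
\begin{equation}\label{eqn:components}
d\varphi_m+\varphi_{m-1}\,dz=O(t^{m-k}),\qquad -k\leq m\leq k .
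\end{equation}
We must show that $\varphi_m=O(t^{m+1-k})$.

Average the $dx$-component of \eqref{eqn:components} over the torus at height
$t$. This shows that the mean of $\varphi_m$ is $O(t^{m+1-k})$ for $m<k$. Now
argue by induction on $m$. If $\varphi_{m-1}=O(t^{m-k})$, then
$d\varphi_m=O(t^{m-k})$. For $m<k$ this bounds the oscillation of $\varphi_m$ on
the torus, and the estimate follows. For $m=k$ it gives $d\varphi_k=O(1)$, hence
$\varphi_k=O(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Let $k$ be one of the $k_i$. By \eqref{eqn:norms}, \eqref{eqn:E} and
Lemma~\ref{lemma:connection}, the closed form $\alpha_k-E_k$ is bounded, hence
square integrable. A nonzero class in $H^1$ with these coefficients has no $L^2$
representative \cite[Theorem~3.1]{MP}, \cite{MP2}. Therefore
\[
\alpha_k-E_k=d\varphi_k+d\psi_k,
\]
where $\varphi_k$ takes values in $V_k$ and $\psi_k$ in the sum of the other
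$V_j$. We shall use repeatedly that
$T(d\varphi,\beta,\beta')=d\tr(\varphi\,[\beta,\beta'])$ for closed $\beta$ and
$\beta'$.

We first discard $\psi_k$. In a cusp, $d\psi_k=\sum_{j\neq k}s_j\h_+^j\,dy$ for
some constants $s_j$. Take the product with the closed form $\tilde F_j\,dz$ and
integrate the trace over a torus. Stokes' theorem gives
$s_j\tr(\h_+^jF_j)=0$, so $s_j=0$. Hence $\psi_k$ is constant on the horoball.
Being equivariant, it is a polynomial in $\h_+$. The form
$\alpha_k^\circ=\alpha_k-d\psi_k$ thus agrees with $\alpha_k$ in the cusps,
where
\begin{equation}\label{eqn:alpha}
\alpha_k^\circ=\epsilon\,\tilde F_k\,dz+s\,\h_+^k\,dy
=\epsilon\,\tilde F_k\,dz+O(t^{1-k})
\end{equation}
for a constant $s$. Replacing each $\alpha_{k_i}$ by $\alpha_{k_i}^\circ$
changes the integral of Lemma~\ref{lemma:stokes} by boundary terms. They are
multiples of
\[
\tr\big(\psi_{k_i}[\tilde F_{k_j},\h_+^{k_m}]\big)
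=\tr\big(\tilde F_{k_j}[\h_+^{k_m},\psi_{k_i}]\big)=0 .
\]

Next we replace $\alpha_{k_i}^\circ$ by
$E_{k_i}=\alpha_{k_i}^\circ-d\varphi_{k_i}$, one index at a time. The boundary
terms are
\[
\int_{\partial M_t}\tr\big(\varphi_{k_i}[\beta_j,\beta_m]\big),\qquad
\beta_j\in\{\alpha^\circ_{k_j},E_{k_j}\},\quad
\beta_m\in\{\alpha^\circ_{k_m},E_{k_m}\}.
\]
By \eqref{eqn:E}, \eqref{eqn:alpha} and Lemma~\ref{lemma:primitive},
$|\varphi_{k_i}|=O(t^{1-k_i})$. The leading terms of $\beta_j$ and $\beta_m$ are
both multiples of $dz$, so $|[\beta_j,\beta_m]|=O(t^{2+|k_j-k_m|})$. The area of
$\partial M_t$ is $O(t^{-2})$. So each boundary term is
\[
O\big(t^{1-k_i+|k_j-k_m|}\big)=O\big(t^{2-\min(a_j,a_m)}\big),
\]
which tends to zero. Letting $t\to\infty$ and applying
Proposition~\ref{prop:unfold}, we get the theorem with
$C(a,n)=\kappa\,B(a,n)\,J(a)$. This is nonzero for all but finitely many $n$, by
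Lemma~\ref{lemma:trilinear}.
\end{proof}

\section{Triples of cusps}\label{sec:triples}

Fix $\tau$, and let $\Lambda\subset G=\PSL(2,\C)$ be the group of translations
by $\mathbf Z+\tau\mathbf Z$. Call a subgroup $\Gamma\subset G$
\emph{admissible} if it contains $\Lambda$ and every element of
$\Gamma\setminus\Lambda$ has lower left entry of modulus at least $1$. By
Shimizu's lemma \cite{Shimizu}, the group of a manifold with a marked cusp of
shape $\tau$ is admissible. There is a neighborhood of the identity that meets
every admissible group trivially. The admissible groups form a compact set in
the Chabauty topology, and conjugation by the maps $z\mapsto\pm z+b$ preserves
this set.

For an admissible group we define $\Cu=\Cu(\Gamma)$, $v_\xi$ and $c_{ij}$ as in
the introduction, and we put
\[
\V(\Gamma)=\{\pm v_\xi\mid\xi\in\Cu\}.
\]
Then $|\langle v_\xi,v_{\xi'}\rangle|\geq1$ for $\xi\neq\xi'$. Moreover $\Gamma$
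contains the parabolic element $1+N_v$ for each $v\in\V(\Gamma)$, and these
elements are the conjugates of $\mu$ in $\Gamma$. Let $m_\Gamma$ be the measure
on $\{z\in\C^3\mid|z_i|\geq1\}$ that has a unit mass at
$(c_{23}^2,c_{31}^2,c_{12}^2)$ for each $\Gamma$-orbit of ordered triples of
distinct points of $\Cu$. These orbits correspond to the $\Lambda$-orbits of
triples with $\xi_1=\infty$.

\begin{lemma}\label{lemma:moments}
For even $a_i\geq18$, the sum $S_\Gamma(a)$ converges absolutely and depends
continuously on the admissible group $\Gamma$. If
$S_\Gamma(a)=S_{\Gamma'}(a)$ for all such $a$, then $m_\Gamma=m_{\Gamma'}$.
\end{lemma}

\begin{proof}
Distinct vectors of $\V(\Gamma)$ of norm at most $R$ are at distance at least
$1/R$, so there are $O(R^8)$ of them. Consider a triple with all
$|c_{ij}|\leq R$. We may assume that $\xi_1=\infty$ and that $\xi_2$ lies in a
fixed bounded fundamental domain for $\Lambda$. Then $v_{\xi_2}$ has norm
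$O(R)$. Since $|c_{12}|\geq1$, so does $v_{\xi_3}$. Thus there are $O(R^{16})$
such orbits, uniformly in $\Gamma$, and the series converges uniformly in
$\Gamma$.

An element of $\Gamma$ with bounded first column becomes bounded after
multiplication on the right by an element of $\Lambda$. Hence $\Gamma_i\to\Gamma$
implies $\V(\Gamma_i)\to\V(\Gamma)$. Distinct vectors do not merge in the limit,
by the separation above. This proves continuity.

Suppose that the sums agree and that $\nu=m_\Gamma-m_{\Gamma'}$ is nonzero. The
minimum $r$ of $|z_1z_2z_3|$ on the support of $\nu$ is attained on a finite
set. For $b\in\mathbf N^3$ and $l\in\mathbf N$ we have
\[
\sum_z\nu(z)\,z_1^{-9-b_1}z_2^{-9-b_2}z_3^{-9-b_3}
\Big(\frac r{z_1z_2z_3}\Big)^l=0 .
\]
Fix $b$ and let $l\to\infty$. The points with $|z_1z_2z_3|>r$ contribute a
quantity that tends to zero. What remains is a finite linear combination of
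sequences $\zeta^l$ with $|\zeta|=1$. It tends to zero, so all its coefficients
vanish. Therefore, for each $\zeta$ and all $b$,
\[
\sum_{z_1z_2z_3=r/\zeta}\nu(z)\,z_1^{-9-b_1}z_2^{-9-b_2}z_3^{-9-b_3}=0 .
\]
Polynomials in the $z_i^{-1}$ separate the points of a finite set, so $\nu$
vanishes at all these points. This contradicts the definition of $r$.
\end{proof}

We use the following case of the theorems of Benoist and Quint \cite{BQ1,BQ3}.
Let $\Gamma$ and $\Gamma'$ be lattices in $G$. Then $\Gamma$ is Zariski dense in
the real simple group $G$, by Borel's density theorem. Let $\sigma$ be the
uniform probability measure on a finite symmetric generating set of $\Gamma$.
\emph{If the $\Gamma$-orbit of $p\in G/\Gamma'$ is infinite, then
$\frac1L\sum_{l=1}^L\sigma^{*l}*\delta_p$ converges weakly to the $G$-invariant
probability measure on $G/\Gamma'$.}

\begin{proposition}\label{prop:comm}
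Let $\Gamma$ and $\Gamma'$ be admissible, with $\Gamma$ a lattice. If
$m_\Gamma=m_{\Gamma'}$, then there is a map $g(z)=\pm z+b$ such that
$g\Gamma'g^{-1}$ is commensurable with $\Gamma$.
\end{proposition}

\begin{proof}
Let $v_1=(1,0)$, and fix $v_2\in\V(\Gamma)$ independent of $v_1$. Consider the
matrices $g$ of determinant $\pm1$ such that $gv_1=v_1$ and
$g^{-1}v_2\in\V(\Gamma')$. They act on $\C$ by maps $z\mapsto\pm z+b$, and
$g\V(\Gamma')=\V(g\Gamma'g^{-1})$. The second coordinate of $g^{-1}v_2$ is fixed
up to sign, so there are finitely many possibilities for this vector modulo
$\Lambda$. Hence the groups $g\Gamma'g^{-1}$ are finite in number. Call them
$\Gamma_j=g_j\Gamma'g_j^{-1}$, for $j=1,\ldots,r$. We claim that
\begin{equation}\label{eqn:cover}
\V(\Gamma)\subset\V(\Gamma_1)\cup\cdots\cup\V(\Gamma_r).
\end{equation}

Let $v_3\in\V(\Gamma)$ be different from $\pm v_1$ and $\pm v_2$. Since
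$m_\Gamma=m_{\Gamma'}$, there are $v_1'=v_1$, $v_2'$ and $v_3'$ in $\V(\Gamma')$
with $\langle v_i',v_j'\rangle=\pm\langle v_i,v_j\rangle$. Change the sign of
$v_3'$, and then that of $v_2'$, so that
$\langle v_i',v_3'\rangle=\langle v_i,v_3\rangle$ for $i=1,2$. The matrix $g$
with $gv_1'=v_1$ and $gv_2'=v_2$ has determinant $\delta=\pm1$. Moreover
$\langle v_i,gv_3'\rangle=\delta\langle v_i,v_3\rangle$ for $i=1,2$, so
$gv_3'=\delta v_3$. Thus $v_3$ lies in some $\V(\Gamma_j)$. The vectors
$\pm v_1$ and $\pm v_2$ lie in all of them, and \eqref{eqn:cover} follows.

We next show that $\Gamma'$ is a lattice. For an admissible group $\Delta$, put
\[
\Omega(\Delta)=\{h\in G\mid|h^{-1}v|<1\text{ for some }v\in\V(\Delta)\}.
\]
This is the set of frames over the $\Delta$-translates of the horoball $t>1$, so
$\Delta\backslash\Omega(\Delta)$ has finite positive measure. Fix a small open
set $O\subset G$. As a function of $f\in G$, the measure of
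$\{h\in O\mid hf\in\Omega(\Delta)\}$ is a matrix coefficient of
$L^2(\Delta\backslash G)$. By the Howe--Moore theorem \cite{HM}, as $f\to\infty$
it has a positive limit if $\Delta$ is a lattice, and it tends to zero
otherwise. By \eqref{eqn:cover}, $\Omega(\Gamma)\subset\bigcup_j\Omega(\Gamma_j)$.
So some $\Gamma_j$ is a lattice, and hence so is $\Gamma'$.

Let $p_j=g_j\Gamma'\in G/\Gamma'$, whose stabilizer is $\Gamma_j$. Let
$D\subset G/\Gamma'$ be the fixed point set of $\mu$. It is closed. It has
measure zero, being the image of countably many cosets of the centralizer of
$\mu$. By \eqref{eqn:cover}, for every $\gamma\in\Gamma$ the element
$\gamma^{-1}\mu\gamma$ lies in some $\Gamma_j$. Equivalently, $\gamma p_j\in D$
for some $j$. Therefore
\[
\sum_{j=1}^r\ \frac1L\sum_{l=1}^L(\sigma^{*l}*\delta_{p_j})(D)\geq1
\qquad\text{for all }L .
\]
If all the orbits $\Gamma p_j$ were infinite, the left side would tend to zero
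by the theorem of Benoist and Quint. So one of them is finite. Then
$\Gamma\cap\Gamma_j$ has finite index in $\Gamma$. It is a lattice, so it also
has finite index in $\Gamma_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
The value $Y(0)=\tau\h_+$ shows that the two marked cusps have the same shape.
So both groups $\Gamma$ and $\Gamma'$ are admissible for the same $\Lambda$.
Given $a$, choose $n$ for which the $2$-jets agree and $C(a,n)\neq0$.
Theorem~\ref{thm:formula} gives $S_\Gamma(a)=S_{\Gamma'}(a)$. Now apply
Lemma~\ref{lemma:moments} and Proposition~\ref{prop:comm}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:finite}]
Let $K'$ be such a knot. By the previous proof we may assume that its group
$\Gamma'$ is admissible and commensurable with the group $\Gamma$ of $K$. If
$\Gamma$ is arithmetic, both knots are the figure eight knot \cite{Reid}.
Otherwise the commensurator $\Gamma_0$ of $\Gamma$ in $G$ is a lattice
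\cite{Margulis}, and it contains $\Gamma'$. As $\Gamma'$ has one cusp, its index
in $\Gamma_0$ equals the index of $\Lambda$ in the stabilizer of $\infty$ in
$\Gamma_0$. There are finitely many subgroups of this index. The subgroup
$\Gamma'$ and its meridian $\mu$ determine $K'$.
\end{proof}

\begin{lemma}\label{lemma:knot}
Let $\Gamma$ be the group of a hyperbolic knot without hidden symmetries, and
let $\Gamma'$ be admissible with $m_{\Gamma'}=m_\Gamma$. Then $\Gamma'$ is
conjugate to $\Gamma$ by a map $z\mapsto\pm z+b$.
\end{lemma}

\begin{proof}
Such conjugations do not change $m_{\Gamma'}$. By Proposition~\ref{prop:comm} we
may assume that $\Gamma'$ is commensurable with $\Gamma$. Then $\Gamma'$ lies in
the normalizer $\Gamma_0$ of $\Gamma$.

Since $\Gamma$ has one cusp, $\Cu(\Gamma')\subset\Cu(\Gamma)$, and every element
of $\Gamma_0$ has the form $\gamma h$ with $\gamma\in\Gamma$ and
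$h\infty=\infty$. The element $h$ normalizes $\Lambda$, so it is a Euclidean
isometry of $\C$. Consequently, for $\xi\in\Cu(\Gamma')$, the vectors $v_\xi$
defined by the two groups differ by a scalar of modulus one. In particular the
numbers $|c_{ij}|$ are the same for both groups.

For each $R$, the two groups have the same finite number of $\Lambda$-orbits of
triples $(\infty,\xi_2,\xi_3)$ with all $|c_{ij}|\leq R$, because
$m_{\Gamma'}=m_\Gamma$. The inclusion $\Cu(\Gamma')\subset\Cu(\Gamma)$ is
therefore an equality.

For $\gamma'\in\Gamma'$, the subgroup $\gamma'\Lambda\gamma'^{-1}$ of $\Gamma'$
is the stabilizer of $\gamma'\infty$ in $\Gamma$. So $\Gamma'$ contains every
peripheral subgroup of $\Gamma$. A knot group is generated by meridians, hence
$\Gamma\subset\Gamma'$. Both groups are transitive on $\Cu(\Gamma)$ with
stabilizer $\Lambda$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knots}]
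Let $\Gamma$ be the group of $K$, and suppose that there is no such $N$. Then
there are $n_i\to\infty$ and marked manifolds $M_i$ for which the $2$-jets agree
in rank $n_i$ and the conclusion fails. Their groups $\Gamma_i$ are admissible
for the shape $\tau$ of $K$. After passing to a subsequence, they converge to an
admissible group $\Gamma'$.

For each $a$, Theorem~\ref{thm:formula} gives $S_{\Gamma_i}(a)=S_\Gamma(a)$ when
$i$ is large. By Lemma~\ref{lemma:moments}, $m_{\Gamma'}=m_\Gamma$. By
Lemma~\ref{lemma:knot}, after conjugating all the $\Gamma_i$ by one map
$z\mapsto\pm z+b$, we may assume that $\Gamma_i\to\Gamma$. This conjugation
preserves or inverts the markings.

Approximate the generators of a finite presentation of $\Gamma$ by elements of
$\Gamma_i$. The $\Gamma_i$ are uniformly discrete, so for large $i$ this defines
homomorphisms $\phi_i\colon\Gamma\to\Gamma_i$. They converge to the inclusion of
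$\Gamma$ in $G$, and they are the identity on $\Lambda$. The trace of $\mu$ is a
local coordinate on the $\SL(2,\C)$ character variety \cite[Theorem~1.1]{MP}.
So, for large $i$, $\phi_i$ is conjugation by some $h_i\in G$. This element
commutes with $\Lambda$, hence it is a translation.

The lattice $\Gamma_i$ contains $h_i\Gamma h_i^{-1}$ with finite index. The
smaller group is transitive on their common set of parabolic fixed points, and
$\infty$ has stabilizer $\Lambda$ in both. Thus $\Gamma_i=h_i\Gamma h_i^{-1}$.
This gives an isometry as in the statement, a contradiction.
\end{proof}

\end{document}
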